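# A short proof that distance precoloring extension with demands is W[1]-hard on paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Opler and Valla (ISAAC 2025) state that Distance Precoloring Extension with Demands is W[1]-hard on paths, parameterized by the number of colors $c$ and the distance $d$. We give a short, direct proof. We erase some vertices of the periodic $(d+1)$-coloring and supply one spare color, so that each erased vertex has exactly two options. The same reduction proves NP-completeness, works with the smallest possible number of colors $c=d+2$, and gives a tight lower bound under the Exponential Time Hypothesis. It also closes a gap in the original argument.

## 1. Introduction

A vertex coloring is *valid for distance $d$* if any two distinct vertices at distance at most $d$ have different colors. We study the following problem on paths.

> **Distance Precoloring Extension with Demands (DPED).** The input is an $n$-vertex path, an integer $d$, a set of $c$ colors, a precoloring of some vertices, and an integer demand $\eta(a)\ge 0$ for each color $a$. Does the precoloring extend to a valid coloring in which, for each $a$, exactly $\eta(a)$ of the initially uncolored vertices receive color $a$?

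### Previous results

Das, Opler and Valla [1] introduced DPED. Their main hardness theorem [1, Theorem 3] says that it is W[1]-hard on paths parameterized by $c+d$. They prove NP-completeness by a separate reduction from precoloring extension on unit interval graphs. They also give several algorithms, which we do not revisit, including one with running time $c^{O(d)}n^{c+1}$.

The related problem of list coloring with demands on paths is NP-complete with lists of size two [2], and W[1]-hard in the number of colors [3]. These results do not transfer directly to DPED, because precolored vertices on a path cannot impose arbitrary lists.

The only previous argument for the W[1]-hardness of DPED that I know of is the one in [1]. It has four stages:

1. Reduce Multidimensional Subset Sum to list coloring with demands on paths with "non-alternating" lists.
2. Join these paths into one, using two more colors.
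3. Convert the vertex lists into sets of forbidden colors on edges, with no color forbidden on three consecutive edges.
4. Realize these sets by blocks of precolored vertices, staggered so that the blocks do not conflict.

The resulting instances have $c=(3d+1)/2$ colors. The first stage has a gap, described in Section 5.

### What is new

**Theorem 1.** *DPED on a single path is W[1]-hard parameterized by $c+d$, and is NP-complete. Both statements hold even when $c=d+2$.*

The proof needs no simulation of lists, so stages 2–4 are replaced by one short observation, Lemma 2. The only outside fact used is that Clique is NP-hard and W[1]-hard. In Section 4 we show that $d+2$ cannot be lowered unless P = NP, and that the exponent $O(c)$ in the algorithm of [1] is optimal under the Exponential Time Hypothesis (ETH).

Three ingredients come from [1]: the source problem, a color whose demand forces it onto half of the free vertices, and a periodic background coloring. In [1] the periodic colors are filler with demand zero. The new idea is to let them carry the data, so that the *position* of a free vertex determines its list.

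## 2. The reduction

We reduce from the following problem, in which all numbers are written in unary.

> **Multidimensional Subset Sum (MSS).** Given $v_1,\dots,v_m,t\in\mathbb N^k$, is there a set $I\subseteq\{1,\dots,m\}$ with $\sum_{i\in I}v_i=t$?

MSS is NP-hard, and it is W[1]-hard parameterized by $k$ [4]. Section 3 includes a proof. We assume $m\ge1$ and $t\le\sum_i v_i$ coordinatewise, since other instances are trivial.

### 2.1 Holes in a periodic coloring

Number the vertices of the path $0,1,\dots,n-1$. Put $q=d+1$, and use the $d+2$ colors $\mathbb Z_q\cup\{*\}$. We will leave some vertices uncolored and call them *holes*. **Every other vertex $x$ is precolored $x\bmod q$.**

**Lemma 2.** *Suppose that every hole is at distance at least $d$ from both ends of the path, and no two holes are at distance exactly $q$. Then an extension is valid if and only if every hole $x$ gets color $x\bmod q$ or $*$, and no two holes colored $*$ are within distance $d$.*

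*Proof.* The conditions suffice, because distinct vertices with the same residue are at distance at least $q$.

For necessity, let $x$ be a hole and let $r$ be a residue other than that of $x$. There is an integer $y\equiv r\pmod q$ with $y<x<y+q$. Both $y$ and $y+q$ are within distance $d$ of $x$, so both lie on the path. At most one of them is a hole, so at least one is precolored $r$. Hence $x$ cannot get color $r$. The condition on $*$ is part of validity. ∎

### 2.2 From vectors to words

Add $m$ zero vectors to the MSS instance. It has a solution if and only if it has one using exactly $m$ of the $2m$ vectors.

Use the $k+3$ letters $\langle$, $\rangle$, $b$, $a_1,\dots,a_k$. Write each of the $2m$ vectors $v$ as the word

$$\langle\;(a_1b)^{v(1)}\,(a_2b)^{v(2)}\cdots(a_kb)^{v(k)}\;\rangle .$$

The letter $b$ only ensures that adjacent letters differ. Give the letters the *quotas*

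$$\tau(\langle)=\tau(\rangle)=m,\qquad \tau(a_j)=t(j),\qquad \tau(b)=t(1)+\dots+t(k).$$

Let $N(a)$ be the total number of occurrences of a letter $a$ in the words. Our assumption on $t$ gives $\tau(a)\le N(a)$.

**Lemma 3.** *The MSS instance has a solution if and only if one can choose a prefix of each word, possibly empty, so that every letter $a$ occurs exactly $\tau(a)$ times in total.*

*Proof.* Given a solution with $m$ vectors, take their words in full and take the empty prefix of the other words.

Conversely, every nonempty prefix contains one $\langle$, and only a full word contains $\rangle$. These two letters have equal quotas, so every chosen prefix is empty or full. The quotas of $a_1,\dots,a_k$ then say that the vectors of the full words sum to $t$. ∎

### 2.3 From words to holes

Set $q=2(k+3)$ and $d=q-1$. Identify the $k+3$ letters with the even residues $0,2,\dots,q-2$.

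Read the words one after another. For each occurrence of a letter $a$, we choose a position $x\equiv a\pmod q$ and make $x$ and $x+d$ holes. Call this pair an *$a$-domino*. Its left hole has the even residue $a$, and its right hole has the odd residue $a-1$.

The very first letter $a$ gets position $q+a$. For each later letter $a$, let the preceding letter be $a'$, at position $x'$, and let $r=(a-a')\bmod q$. Put

$$x=\begin{cases}x'+q+r&\text{if the two letters are in the same word,}\\ x'+2q+r&\text{if $a$ starts a new word.}\end{cases}$$

End the path $d$ vertices after the last hole. Let $D$ be the number of dominoes. The demands are

$$\eta(*)=D,\qquad\text{and}\qquad \eta(a-1)=\tau(a),\quad \eta(a)=N(a)-\tau(a)\quad\text{for each letter }a.$$

This completes the construction. The path has $O(qD)$ vertices, so the construction takes polynomial time. Its parameters are $d=2k+5$ and $c=2k+7$.

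### 2.4 Correctness

The holes are spaced as follows.

> **(S)** Two consecutive holes belonging to the same word are at distance at most $d$. Any other two holes are at distance greater than $q$.

To check this, note first that the two holes of a domino are at distance $d$. Within a word, $r$ is even and nonzero, so $q+2\le x-x'\le 2q-2=2d$. Hence the gap $x-(x'+d)$ between successive dominoes is positive and at most $d$. Between words this gap is at least $2q-d>q$. Finally, holes that are two apart in the left-to-right order are at distance $x-x'>q$. This proves (S). In particular, Lemma 2 applies.

In a valid coloring each domino contains at most one $*$, so the demand $\eta(*)=D$ forces exactly one. By Lemma 2, in any solution each $a$-domino is therefore either

- *taken*, meaning colored $(*,\ a-1)$, or
- *skipped*, meaning colored $(a,\ *)$.

Now consider any choice of taken and skipped dominoes. By Lemma 2 and (S), the resulting coloring is valid if and only if no skipped domino is immediately followed by a taken domino of the same word. Equivalently, **the taken dominoes form a prefix of each word**. The coloring meets the demands if and only if **exactly $\tau(a)$ of the $a$-dominoes are taken, for each letter $a$**.

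By Lemma 3, the DPED instance has a solution if and only if the MSS instance does. The reduction is polynomial, $c=d+2=2k+7$, and DPED is clearly in NP. Theorem 1 follows. ∎

**Illustration.** With $q=6$ and $d=5$, the placement rule turns the word $0\,2\,0$ into the dominoes $\{6,11\}$, $\{14,19\}$, $\{24,29\}$. The valid extensions that use $*$ three times correspond to its four prefixes.

| Prefix | 6 | 11 | 14 | 19 | 24 | 29 |
|---|---|---|---|---|---|---|
| empty | 0 | ∗ | 2 | ∗ | 0 | ∗ |
| 0 | ∗ | 5 | 2 | ∗ | 0 | ∗ |
| 0 2 | ∗ | 5 | ∗ | 1 | 0 | ∗ |
| 0 2 0 | ∗ | 5 | ∗ | 1 | ∗ | 5 |

## 3. Hardness of the source problem

The paper [1] cites the W[1]-hardness of MSS from Ganian, Ordyniak and Ramanujan [4]. For completeness, here is a proof by the standard method of selecting vertices and edges.

Let $G$ be a graph on $\{1,\dots,p\}$, and let $2\le\ell\le p$. Use one coordinate for each $i\in\{1,\dots,\ell\}$, one for each unordered pair $\{i,j\}$ of distinct indices, and one for each ordered pair $(i,j)$ of distinct indices. Create the following vectors, with all unspecified entries zero.

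- For each index $i$ and vertex $u$: entry $1$ at $i$, and entry $u$ at $(i,j)$ for all $j\ne i$.
- For each $i<j$ and ordered pair $(u,w)$ of adjacent vertices: entry $1$ at $\{i,j\}$, entry $p-u$ at $(i,j)$, and entry $p-w$ at $(j,i)$.

The target is $p$ at the ordered pairs and $1$ elsewhere.

The coordinates with target $1$ say that we select exactly one vertex $u_i$ for each $i$, and exactly one adjacent pair $(u,w)$ for each $i<j$. The coordinates $(i,j)$ and $(j,i)$ then say that $(u,w)=(u_i,u_j)$. So a solution exists if and only if $G$ has a clique of size $\ell$.

The dimension is $O(\ell^2)$ and all entries are at most $p$. Thus unary MSS is NP-hard, and W[1]-hard in the dimension. ∎

## 4. Sharpness

This section is not needed for Theorem 1.

**Proposition 4.** *DPED on a single path is solvable in polynomial time when $c\le d+1$.*

*Proof.* In a valid coloring, any $d+1$ consecutive vertices have distinct colors and so use all the colors. Hence $x$ and $x+d+1$ have the same color whenever both exist. The valid colorings are therefore exactly the injective assignments of colors to the nonempty residue classes modulo $d+1$.

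Reject if there are more than $c$ such classes. Otherwise add empty classes until there are exactly $c$. Join a class to a color $a$ if all its precolored vertices have color $a$ and it has exactly $\eta(a)$ uncolored vertices. A solution exists if and only if this bipartite graph has a perfect matching. ∎

**Corollary 5.** *Assuming ETH, DPED on a path cannot be solved in time $f(c)\,n^{o(c)}$ for any function $f$, even when $c=d+2$.*

*Proof.* By [5], ETH implies that there is a $\delta>0$ such that 3-SAT cannot be solved in time $O(2^{\delta M})$, where $M$ is the number of variables plus clauses. We use the textbook reduction to Subset Sum, with the digits split into blocks. Similar splittings appear in [6, 7].

Take one coordinate for each variable and each clause. For each literal, create the 0/1 vector marking its variable and the clauses containing it. For each clause, create two copies of its unit vector. The target is $1$ on variables and $3$ on clauses. It is a subset sum of these $2M$ vectors if and only if the formula is satisfiable.

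Fix a constant $k$. Split the coordinates into $k$ blocks of size at most $\lceil M/k\rceil$, and read each block as a number in base $6$. Each original coordinate sums to at most $5$ over all the vectors, so no carries occur. We obtain an equivalent $k$-dimensional MSS instance with entries below $6^{\lceil M/k\rceil}$.

Section 2 turns it into a DPED instance with $c=2k+7$ and $n=O(M\,6^{M/k})$. An algorithm running in time $f(c)\,n^{o(c)}$ would therefore solve 3-SAT in time $2^{\varepsilon_kM}\operatorname{poly}(M)$, where $\varepsilon_k\to0$ as $k\to\infty$. Choosing $k$ with $\varepsilon_k<\delta$ gives a contradiction. ∎

## 5. Why the brackets are needed

The item gadget in [1, Appendix A.1] is a path made of six-vertex blocks with lists

$$\{a,c_j\},\ \{a,b\},\ \{a,b'\},\ \{a,\star\},\ \{a,b\},\ \{a,b'\},$$

in the notation of that paper. The proof there asserts that a color $a$ occupying half of this path must occupy all odd vertices or all even vertices. However, it can also switch once from odd to even.

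For example, take dimension one, a single item $2$, and target $1$. This is a no-instance of MSS. Yet the list coloring

$$a,\ b,\ a,\ \star,\ a,\ b',\quad c_1,\ a,\ b',\ a,\ b,\ a$$

meets the prescribed demands $6,2,2,1,1$ for $a,b,b',c_1,\star$. The gadget can thus select a proper prefix of an item. The brackets in Lemma 3 rule this out.

Our construction also proves the intermediate statement [1, Theorem 4]. It says that list coloring with demands on disjoint paths is W[1]-hard in the number of colors even for *non-alternating* lists. This means that any color in the lists of both neighbors of a vertex is also in that vertex's own list.

To see this, form one path on the holes of each word, give hole $x$ the list $\{*,\,x\bmod q\}$, and keep the demands. By Lemma 2 and (S), this instance is equivalent to ours. It is non-alternating because the two neighbors of an inner hole have different residues.
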